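\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\w}{\widehat w}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Norm inflation for fractional Hartree and cubic NLS]{Norm inflation for fractional Hartree and cubic NLS equations: the full negative range and exact thresholds}
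\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fractional Hartree and cubic nonlinear Schr\"odinger equations on $\R^d$ and $\T^d$ in the Fourier amalgam spaces $\w^{p,q}_s$. For dispersion of order $\alpha\le2$ we prove norm inflation at general initial data for every $s<0$, in all these spaces except $H^s$. This exception cannot be removed. On $\T^d$ with $d\ge2$ we obtain an infinite loss of regularity for every $s<0$ and every $\alpha$, with no exception. For a range of potentials and of spaces with $q<2$, we also find the exact threshold between norm inflation and local well-posedness. It lies above the scaling exponent and can be positive.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $\m$ be $\R^d$ or $\T^d=\R^d/\Z^d$, with dual group $\widehat\m=\R^d$ or $\Z^d$. We consider
\begin{equation}\label{eq}
i\partial_t\psi-(-\Delta)^{\alpha/2}\psi=\mu(K*|\psi|^2)\psi,\qquad \widehat K(\xi)=c_{d,\gamma}|\xi|^{\gamma-d},
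\end{equation}
where $\mu=\pm1$, $\alpha>0$ and $0<\gamma\le d$. The constant $c_{d,\gamma}>0$ is such that, on $\R^d$, $K=|x|^{-\gamma}$ if $\gamma<d$ (fractional Hartree equation) and $K=\delta_0$ if $\gamma=d$ (fractional cubic NLS). On the torus, $\widehat K(0)$ may be any real number. We write
\[
\kappa(r)=d+\gamma-\frac{2d}r,\qquad p_0=\frac{2d}{d+\gamma},\qquad s_c=\frac{\kappa(q)-\alpha}2 .
\]
Thus $\kappa(p_0)=0$, $\kappa(2)=\gamma$, and $s_c$ is the scaling exponent of the Fourier--Lebesgue spaces $\F L^q_s$. The following known results are the closest to ours. The spaces are defined in Subsection \ref{fs}.

\begin{thA}[well-posedness]\
\begin{enumerate}
\item The fractional Hartree equation is locally well-posed in $M^{2,q}_0(\R^d)$ for $q\le p_0$ and $\alpha>1/2$ \cite{Bh}. For $\alpha=2$ and $\gamma<\min(2,d)$ it is locally well-posed in $\F L^q(\R^d)$, $p_0<q\le2$ \cite{Hy}.
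\item Local well-posedness holds in $H^s(\R^d)$ for $s>\gamma(2-\alpha)/4$ if $1<\alpha<2$ and $\gamma<\min(2,d)$ \cite{CHHO}. It holds for $s\ge(2-\alpha)/4$ if $d=\gamma=1$ and $\alpha>1$ \cite{CHKL,BLLZ}.
\item The 1D cubic NLS $(\alpha=2)$ is well-posed in $\F L^q(\R)$, $1<q<\infty$ \cite{Gr}, and in $M^{2,q}_0(\R)$, $2\le q<\infty$ \cite{OW}. It obeys a priori bounds in $H^s(\R)$ and $H^s(\T)$ for $-1/2<s<0$ \cite{KVZ}.
\end{enumerate}
\end{thA}

\begin{thB}[norm inflation]\
\begin{enumerate}
\item Bhimani and Haque \cite{BH} prove norm inflation for \eqref{eq} at general data in $\w^{p,q}_s(\m)$ under several alternative conditions. Each of them requires $s<-2(d-\gamma)$ or $s\le-d/q$. They obtain infinite loss of regularity for $s<\min\big(-2(d-\gamma),-\frac{d-\gamma+\alpha}3\big)$, and replace $\alpha$ by $\alpha-1$ here when $d\ge2$ and $\alpha\ge1$, or $d=\alpha=1$.
\item For the cubic NLS $(\alpha=2)$, norm inflation holds for $s<\min(0,s_c)$ in $H^s$ \cite{Oh,Ki} and in $\F L^q_s(\R^d)$ \cite{BC}, and also in $H^{-1/2}$ when $d=1$ \cite{Oh,Ki}. Infinite loss at zero data holds on $\T^d$, $d\ge2$, for $s<0$ \cite{CK}.
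\end{enumerate}
\end{thB}

See \cite{CP,OW2} for the one-dimensional fractional equation in $H^s$, and \cite{BHy} for recent positive results in Fourier--Lebesgue type spaces. Bhimani and Haque point out two gaps between their theorem and Theorem A: one for the Hartree equation in $M^{2,1}_s$, and one for the 1D cubic NLS in $M^{2,q}_s$. In the second gap, Klaus \cite{Kl} showed that the solution map is not $C^3$. We close the first gap, and we close the second for $q\ne2$, where Theorem A(3) does not already rule out inflation. In many cases we also determine the exact range of norm inflation.

\subsection{Function spaces}\label{fs}
Let $Q=(-\frac12,\frac12]^d$, $1\le p,q\le\infty$ and $s\in\R$. The Fourier amalgam space has the norm
\[
\|f\|_{\w^{p,q}_s}=\big\|\langle n\rangle^s\|\hat f\|_{L^p(n+Q)}\big\|_{\ell^q_n(\Z^d)} .
\]
It is $\F L^q_s$ if $p=q$, the modulation space $M^{2,q}_s$ if $p=2$, and $H^s$ if $p=q=2$. On the torus $p$ plays no role, and we set $p=q$.

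We call a function \emph{smooth} if it belongs to $\D=\bigcap_k\F L^\infty_k$. A \emph{smooth solution} is one that is continuous in time with values in every $\F L^\infty_k$. The class $\D$ is dense in $\w^{p,q}_s$ when $q<\infty$.

\begin{definition}
Let $X=\w^{p,q}_s(\m)$. \emph{Norm inflation occurs everywhere in $X$} if, for each $\psi_0$ in the closure of $\D$ in $X$ and each $\eps>0$, there are $0<T<\eps$ and a smooth solution $\psi$ of \eqref{eq} on $[0,T]$ with
\[
\|\psi(0)-\psi_0\|_X<\eps,\qquad \|\psi(T)\|_X>1/\eps .
\]
It occurs \emph{with infinite loss of regularity} if, in addition, $\|\psi(T)\|_{\w^{p,q}_\theta}>1/\eps$ for all $\theta\in\R$.
\end{definition}

The closure matters only for $q=\infty$, and there it is forced by the smoothness of $\psi(0)$.

\subsection{Main results}
Throughout, $d\ge1$, $0<\gamma\le d$, $\mu=\pm1$ and $1\le p,q\le\infty$.

\begin{theorem}[the full negative range]\label{t1}
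Norm inflation occurs everywhere in $\w^{p,q}_s(\m)$ for every $s<0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\alpha\le2$ and $(p,q)\ne(2,2)$;
\item[(b)] $\alpha\le\max(1,\gamma)$ and $(p,q)=(2,2)$;
\item[(c)] $\m=\T^d$ with $d\ge2$, and $\alpha$ is arbitrary.
\end{enumerate}
In case {\rm(c)}, and whenever $\alpha\le1$, it occurs with infinite loss of regularity.
\end{theorem}

Some comments on Theorem \ref{t1}:
\begin{itemize}
\item For the Coulomb--Hartree equation ($d=3$, $\gamma=1$, $\alpha=2$) in $M^{2,1}_s$, the range $s<-4$ of \cite{BH} becomes $s<0$. For the 1D cubic NLS in $M^{2,1}_s$, the range $s<-2/3$ becomes $s<0$. Both new ranges are optimal.
\item The value $s=0$ cannot be added, by mass conservation and Theorem \ref{t3}(A) below. In (a), the condition $(p,q)\ne(2,2)$ cannot be dropped, by Theorem A(3). Nor can the condition $\alpha\le2$, by Theorem \ref{t3}(C).
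\item With Theorems A(3) and B(2) and the next theorem, this settles the cubic NLS ($\alpha=2$) for $s<0$. Norm inflation fails exactly in $H^s(\R)$ and $H^s(\T)$ with $s>-1/2$.
\end{itemize}

Theorem \ref{t1} follows from a result which covers every $\alpha$ and also reaches positive regularity.

\begin{theorem}\label{t2}
Let $\alpha>0$. Norm inflation occurs everywhere in $\w^{p,q}_s(\m)$ in each of the following cases:
\begin{enumerate}
\item $s<\min(0,\frac{1-\alpha}2)$, or $s<0$ and $\m=\T^d$ with $d\ge2$. Here it occurs with infinite loss of regularity.
\item $(p,q)\ne(2,2)$ and $s<\min(0,\frac{2-\alpha}2)$.
\item $\m=\R^d$, $s<s_c$ and $(q,s)\ne(2,0)$.
\item $\m=\R^d$, and either $\alpha<2$, $q\ne2$, $s<\frac{2-\alpha}4\kappa(q)$, or $\alpha>2$, $p\ne2$, $s<\frac{2-\alpha}4\kappa(p)$.
\item $\m=\R^d$, $p<p_0$, and $s\in\R$ is arbitrary.
\end{enumerate}
\end{theorem}

Weaker forms of ill-posedness in spaces of the type in (5) were found in \cite{CM,BH2}. The next theorem shows that the new exponents in (4) are exact in a wide range.

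\begin{theorem}[exact thresholds]\label{t3}
Assume one of the following.
\begin{enumerate}
\item[(A)] $q\le p_0$, and $p\ge p_0$ if $\m=\R^d$. Either $\alpha\le2$, or $\m=\T^d$ with $d\ge2$. Put $s_*=0$.
\item[(B)] $\m=\R^d$, $\alpha\le2$, $\alpha\ne1$, $\gamma<2$, $p_0<q<2$ and $q\le p\le2$. Put $s_*=\frac{2-\alpha}4\kappa(q)$.
\item[(C)] $\m=\R^d$, $\alpha>2$, $\gamma<4/3$, $p_0\le p<2$ and $q\le p$. Put $s_*=\frac{2-\alpha}4\kappa(p)$.
\end{enumerate}
If $s<s_*$, norm inflation occurs everywhere in $\w^{p,q}_s(\m)$. If $s\ge s_*$, then \eqref{eq} is locally well-posed in $\w^{p,q}_s(\m)$, the solution map is Lipschitz on bounded sets, and norm inflation occurs at no point. In {\rm(B)} one may also take $\gamma=2$, provided $s\ne s_*$.
\end{theorem}

Uniqueness here refers to the space $S_T\subset C([0,T];\w^{p,q}_s)$ of Lemma \ref{fix}. Taking $p=q$ in Theorems \ref{t2}(5) and \ref{t3} gives a complete dichotomy.

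\begin{corollary}
Let $1\le q<2$, $\gamma<4/3$, $\alpha\ne1$ and $s\in\R$. Norm inflation occurs in $\F L^q_s(\R^d)$ if and only if
\[
q<\frac{2d}{d+\gamma}\qquad\text{or}\qquad s<\frac{2-\alpha}4\Big(d+\gamma-\frac{2d}q\Big).
\]
In all other cases \eqref{eq} is locally well-posed in $\F L^q_s(\R^d)$.
\end{corollary}

This includes the 1D fractional cubic NLS and the 3D Coulomb potential. For $q\ge p_0$, the threshold exceeds $s_c$ by $\alpha(2-\kappa(q))/4>0$.

\subsection{Comments on the proof}
\begin{itemize}
\item[--] For Theorem \ref{t2}(2)--(5) we use one wave packet whose dispersion is negligible in a moving frame. The zero-dispersion limit and its combination with a frequency shift are due to Christ, Colliander and Tao \cite{CCT1,CCT2}. The packet acquires a large phase $e^{-i\Lambda W}$. This preserves its mass but changes its $\F L^r$ norm by an unbounded factor if $r\ne2$, an effect familiar from the Beurling--Helson theorem. No transfer to low frequencies is needed.
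\item[--] For the infinite loss we use a large wave at very high frequency, which acts as a potential on a second wave and moves it to frequency zero. On the torus this is a resonant interaction of the kind used in \cite{CDS,CK,Ki}. Our point is that the two waves have unrelated frequencies and amplitudes. For the Hartree equation on $\R^d$, the potential imprints an almost linear phase, as a control does in \cite{DN}.
\item[--] We work in $\F L^{p_0}$. This norm is invariant under frequency shifts and measures the nonlinear time scale of a packet exactly. A fixed base point is therefore negligible, and the conditions of \cite{BH} involving $d-\gamma$ disappear.
\item[--] Well-posedness follows by interpolating between a trilinear estimate in $\F L^{p_0}$ and one in $H^s$. The solution space goes back to Zhou \cite{Zh}; see also \cite{Hy}. The use of Strichartz estimates to bound the potential follows \cite{CHHO}.
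\end{itemize}

\subsection{Further remarks}
\begin{remark}
For $\alpha\le2$ and $s<0$, the only spaces not covered by Theorem \ref{t2} are $H^s(\R^d)$ and $H^s(\T)$ with $\frac12(\max(1,\gamma)-\alpha)\le s<0$. We do not decide what happens there, beyond the known case $d=\gamma=1$, $\alpha=2$. We also do not claim that Theorem \ref{t2} is optimal outside the cases discussed above. For large $\alpha$, the conditions of \cite{BH} of the form $s<-\alpha/3+O(1)$ cover some spaces that ours do not.
\end{remark}

Section \ref{s2} contains the basic estimates, and Section \ref{s3} the zero-dispersion limit. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s4}, and Theorem \ref{t3} in Section \ref{s5}.

\section{Preliminaries}\label{s2}
\noindent\textbf{Notation.} We use $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and $E_\eta(x)=e^{2\pi i\eta\cdot x}$. The vectors $e_1,e_2$ are coordinate vectors, and integrals over $\Z^d$ are sums. We put
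\[
\omega(\xi)=|2\pi\xi|^\alpha,\quad U(t)=e^{-it\omega(D)},\quad \HH(f,g,h)=(K*(f\bar g))h,\quad \HH(f)=\HH(f,f,f),
\]
and $X=\w^{p,q}_s(\m)$, $Y=\F L^{p_0}(\m)$. All equations are understood in Duhamel form.

In proving norm inflation we may assume $\psi_0\in\D$, by density. On the torus, a change of $\widehat K(0)$ multiplies a smooth solution by a unimodular function of $t$, because mass is conserved. So in Sections \ref{s3} and \ref{s4} we take $\widehat K(0)=0$ on $\T^d$.

Since $\|E_\eta h\|_X\lesssim\langle\eta\rangle^{|s|}\|h\|_X$, Minkowski's inequality gives
\begin{equation}\label{mod}
\|Vh\|_X\lesssim\|V\|_{\F L^1_{|s|}}\|h\|_X .
\end{equation}

\begin{lemma}\label{hls}\
\begin{enumerate}
\item[(a)] $\|K*(f\bar g)\|_{\F L^1}\lesssim\|f\|_Y\|g\|_Y$.
\item[(b)] If $s\ge0$, $q\le p_0$, and $p\ge p_0$ in the case of $\R^d$, then $\|\HH(f_1,f_2,f_3)\|_X\lesssim\prod_j\|f_j\|_X$. In particular this holds for $X=Y$.
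\item[(c)] A solution of \eqref{eq} in $C([0,T];Y)$ with data in $\D$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm in (a) is at most $\iint|\widehat K(\xi-\eta)||\hat f(\xi)||\hat g(\eta)|\,d\xi\,d\eta$. If $\gamma=d$, then $p_0=1$ and the bound is immediate. If $\gamma<d$, it is the Hardy--Littlewood--Sobolev inequality, since $2/p_0+(d-\gamma)/d=2$. The version on $\Z^d$ follows by applying that inequality to step functions.

For $s\ge0$, inserting $\langle\xi-\eta\rangle^s\lesssim\langle\xi\rangle^s\langle\eta\rangle^s$ gives
\[
\|K*(f\bar g)\|_{\F L^1_s}\lesssim\|f\|_{\F L^{p_0}_s}\|g\|_{\F L^{p_0}_s}.
\]
Now (b) follows from \eqref{mod} and the embedding $X\subset\F L^{p_0}_s$.

For (c), the inequality $\langle\xi_1-\xi_2+\xi_3\rangle^k\lesssim\sum_j\langle\xi_j\rangle^k$ gives $\|\HH(f)\|_{\F L^{p_0}_k}\lesssim\|f\|_Y^2\|f\|_{\F L^{p_0}_k}$. By Gronwall's inequality the solution stays in every $\F L^{p_0}_k$. Its potential $K*|\psi|^2$ therefore lies in $C([0,T];\F L^1_k)$ for all $k$. By \eqref{mod}, the linear equation with this potential preserves every $\F L^\infty_k$.
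\end{proof}

\section{Key ingredients}\label{s3}
For a real measurable symbol $\Omega$, let $U_\Omega(\tau)=e^{-i\tau\Omega(D)}$ and consider
\begin{equation}\label{eqO}
i\partial_\tau v=\Omega(D)v+\mu\HH(v).
\end{equation}
The operators $U_\Omega(\tau)$ are isometries of $Y$. By Lemma \ref{hls}(b), \eqref{eqO} is locally well-posed in $Y$, with an existence time that depends only on the norm of the data.

\begin{lemma}[stability]\label{stab}
Given $\Lambda,R>0$, there is $C$, independent of $\Omega$, with the following property. Let $v_0\in Y$, let $u\in C([0,\Lambda];Y)$ have norm at most $R$, and suppose that
\[
\delta:=\sup_{0\le\tau\le\Lambda}\Big\|u(\tau)-U_\Omega(\tau)v_0+i\mu\int_0^\tau U_\Omega(\tau-\tau')\HH(u(\tau'))\,d\tau'\Big\|_Y\le\frac1C .
\]
Then the solution $v$ of \eqref{eqO} with data $v_0$ exists on $[0,\Lambda]$, and $\|v-u\|_{C([0,\Lambda];Y)}\le C\delta$.
\end{lemma}

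\begin{proof}
As long as $\|v-u\|_Y\le1$, we have
\[
\|(v-u)(\tau)\|_Y\le\delta+C_0(R+1)^2\int_0^\tau\|v-u\|_Y\,d\tau'.
\]
Take $C=2\exp(C_0(R+1)^2\Lambda)$, and use Gronwall's inequality and continuity.
\end{proof}

For $a\in\mathcal S(\m)$ define
\begin{equation}\label{ode}
W=K*|a|^2,\qquad b_\tau=a\,e^{-i\mu\tau W}.
\end{equation}
Since $W$ is real, $|b_\tau|=|a|$. Hence $b$ solves \eqref{eqO} with $\Omega=0$.

\begin{lemma}[zero-dispersion limit]\label{lim}
Let $\Lambda>0$. Suppose that $\Omega_n\to0$ pointwise and $a_n\to a$ in $Y$. For large $n$, the solution $v_n$ of \eqref{eqO} with symbol $\Omega_n$ and data $a_n$ exists on $[0,\Lambda]$, and $v_n\to b$ in $C([0,\Lambda];Y)$.
\end{lemma}

\begin{proof}
By dominated convergence, $U_{\Omega_n}(\tau)\to I$ strongly on $Y$. The convergence is uniform for $0\le\tau\le\Lambda$ and on compact subsets of $Y$. Apply Lemma \ref{stab} with $u=b$. The error term is
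\[
a-U_{\Omega_n}(\tau)a_n-i\mu\int_0^\tau\big(I-U_{\Omega_n}(\tau-\tau')\big)\HH(b_{\tau'})\,d\tau',
\]
and it tends to zero uniformly in $\tau$.
\end{proof}

Next we show that the flow \eqref{ode} inflates the following norms:
\begin{itemize}
\item[(Z1)] $\|F\|_Z=\|F\|_{L^r(\widehat\m)}$, where $1\le r\le\infty$ and $r\ne2$;
\item[(Z2)] $\|F\|_Z=\||\xi|^sF\|_{L^2(\R^d)}$, where $s\ne0$.
\end{itemize}
The dual norm $Z'$ is obtained by replacing $r$ by $r'$, or $s$ by $-s$. A \emph{test function} is an element of $C_c^\infty(\R^d)$ or a finitely supported function on $\Z^d$. In case (Z2) we also require it to vanish near the origin.

\begin{lemma}\label{prof}
For each $\eps>0$ there are $\Lambda>0$ and test functions $\hat a$ and $G$ such that
\[
\|\hat a\|_Z<\eps,\qquad\|G\|_{Z'}<1,\qquad\Big|\int\hat b_\Lambda G\,d\xi\Big|>1/\eps .
\]
\end{lemma}

\begin{proof}
It suffices to find $a\in\mathcal S(\m)$ and $\Lambda>0$ with $0<\|\hat a\|_Z<\infty$ for which the ratio $\|\hat b_\Lambda\|_Z/\|\hat a\|_Z$ is arbitrarily large, or infinite. Indeed, replacing $(a,\Lambda)$ by $(\lambda a,\lambda^{-2}\Lambda)$ multiplies both norms by $\lambda$, and duality then provides $G$. Finally, we cut $\hat a$ off near infinity, and near the origin in case (Z2). This changes $\hat a$ arbitrarily little in $Z$ and in $L^{p_0}$. It therefore changes $b_\Lambda$ arbitrarily little in $Y$, by Lemma \ref{lim} with $\Omega_n=0$.

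Let $g=e^{-\pi|x|^2}$ on $\R^d$ and $g=1+E_{e_1}$ on $\T^d$. Put $W=K*|g|^2$ and $g_\Lambda=ge^{\pm i\Lambda W}$. We claim that
\begin{equation}\label{flat}
\|\hat g_\Lambda\|_{L^2}=\|g\|_{L^2},\qquad\|\hat g_\Lambda\|_{L^\infty}\to0\quad\text{as }\Lambda\to\infty .
\end{equation}
The first statement is Plancherel's theorem. The formula for $\widehat W$ shows that $W$ is real analytic and $\partial_1^2W\not\equiv0$. So the zero set of $\partial_1^2W$ is closed and has measure zero. Hence $g$ is an $L^1$-limit of functions $\tilde g\in C_c^\infty$ supported outside this set. For each such $\tilde g$, a partition of unity and van der Corput's lemma in $x_1$ give $|\F(\tilde ge^{\pm i\Lambda W})(\xi)|\lesssim\Lambda^{-1/2}$, uniformly in $\xi$. This proves \eqref{flat}.

We use \eqref{flat} with H\"older's inequality in case (Z1), and with a splitting at $|\xi|=R$ in case (Z2). It gives
\[
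\|\hat g_\Lambda\|_Z\to\infty\quad\text{if }r<2\text{ or }s>0,\qquad\quad
\|\hat g_\Lambda\|_Z\to0\quad\text{if }r>2\text{ or }-\tfrac d2<s<0 .
\]
In the first situation take $a=g$. In the second take $a=ge^{i\mu\Lambda W}$, so that $b_\Lambda=g$.

It remains to treat (Z2) with $s\le-d/2$. Take $\hat a\in C_c^\infty$ positive on the ball $|\xi-2e_1|<1$ and zero elsewhere. This ball contains points $\xi_1,\xi_3$ together with $\xi_1+\xi_3$, so $\F\HH(a)(0)>0$. Since $\hat b_0(0)=0$ and $\partial_\tau\hat b_\tau(0)=-i\mu\F\HH(a)(0)$ at $\tau=0$, we get $\hat b_\Lambda(0)\ne0$ for small $\Lambda>0$. As $\hat b_\Lambda$ is continuous, $\|\hat b_\Lambda\|_Z=\infty$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s4}
Fix $\psi_0\in\D$ and $\eps>0$. All the solutions constructed below are smooth, by Lemma \ref{hls}(c).

\subsection{Norm inflation by a single packet}

\begin{proposition}\label{pack}
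Let $\beta<1$, with $\beta\ne0$ if $\m=\R^d$ and $\beta=0$ if $\m=\T^d$. Put $r=p$ if $\beta<0$ and $r=q$ if $\beta\ge0$. If $r\ne2$ and
\begin{equation}\label{cond}
2s<\beta\kappa(r)-\max(0,2\beta+\alpha-2),
\end{equation}
then norm inflation occurs everywhere in $X$.
\end{proposition}

\begin{proof}
Take $a$, $G$ and $\Lambda$ from Lemma \ref{prof}, with $Z=L^r$. For a large integer $N$ put
\[
A=N^\beta,\qquad\eta=Ne_1,\qquad c=\nabla\omega(\eta),\qquad\rho=N^{-s}A^{\kappa(r)/2}.
\]
Condition \eqref{cond} says that $\rho\to\infty$ and $\rho^{-2}A^2N^{\alpha-2}\to0$ as $N\to\infty$. Define
\[
Sf(x)=\rho A^{(d-\gamma)/2}E_\eta(x)f(Ax).
\]
A change of variables gives
\[
\|Sf\|_Y=\rho\|f\|_Y,\qquad\HH(Sf)=\rho^2S\HH(f),\qquad\widehat{Sf}(\xi)=N^{-s}A^{-d/r}\hat f\Big(\frac{\xi-\eta}A\Big).
\]

Let $\psi$ be the solution of \eqref{eq} with data $\psi_0+Sa$, and define $v$ by
\[
\hat\psi(t,\xi)=e^{-it(\omega(\eta)+c\cdot(\xi-\eta))}\,\widehat{Sv}(\rho^2t,\xi).
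\]
The map $\HH$ commutes with translations and with constant phases. Hence $v$ solves \eqref{eqO} with
\[
\Omega(\zeta)=\rho^{-2}\big(\omega(\eta+A\zeta)-\omega(\eta)-Ac\cdot\zeta\big),\qquad v(0)=a+S^{-1}\psi_0 .
\]
Since $A=o(N)$, Taylor's formula gives $\Omega(\zeta)=O(\rho^{-2}A^2N^{\alpha-2})\to0$ for each fixed $\zeta$. Also $\|S^{-1}\psi_0\|_Y=\rho^{-1}\|\psi_0\|_Y\to0$. By Lemma \ref{lim}, $\psi$ exists up to the time $T=\Lambda\rho^{-2}\to0$, and $v(\Lambda)\to b_\Lambda$ in $Y$.

We now compute the norms. On the support of $\widehat{Sa}$ we have $\langle\xi\rangle/N\to1$. If $\beta<0$, this support lies in the single cube $\eta+Q$. If $\beta>0$, the function $\hat a((\xi-\eta)/A)$ varies by $O(1/A)$ on each unit cube, and the $\ell^q$ sum is a Riemann sum. In these cases, and trivially on the torus,
\[
\|Sa\|_X\to\|\hat a\|_{L^r}<\eps .
\]
Put $G_N(\xi)=N^sA^{-d/r'}G((\xi-\eta)/A)$. The same computation shows that the $\w^{p',q'}_{-s}$ norm of $\F^{-1}G_N$ tends to $\|G\|_{L^{r'}}<1$. By H\"older's inequality, for large $N$,
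\[
\|\psi(T)\|_X=\|Sv(\Lambda)\|_X\ge\Big|\int\widehat{Sv}(\Lambda)\,G_N\Big|=\Big|\int\hat v(\Lambda)\,G\Big|\longrightarrow\Big|\int\hat b_\Lambda G\Big|>\frac1\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}, parts (2)--(5)]
For (2) on the torus, take $\beta=0$. For (2) on $\R^d$, let $\beta\downarrow0$ if $q\ne2$ and $\beta\uparrow0$ if $p\ne2$. For (4), take $\beta=(2-\alpha)/2$. For (5), note that $p<2$ and $\kappa(p)<0$, and let $\beta\to-\infty$. For (3) with $q\ne2$, let $\beta\uparrow1$.

For (3) with $q=2$ and $s\ne0$, repeat the proof of Proposition \ref{pack} with the norm (Z2) and
\[
\eta=c=0,\qquad A=N,\qquad r=2,\qquad\rho=N^{\gamma/2-s}.
\]
Now $\Omega=\rho^{-2}N^\alpha\omega$. The condition $s<s_c=(\gamma-\alpha)/2$ gives both $\Omega\to0$ and $\rho\to\infty$. Since $\hat a$ and $G$ vanish near the origin, Riemann sums show that $\|Sa\|_X\to\|\hat a\|_Z$ and that the dual norm of $G_N$ tends to $\|G\|_{Z'}$. The rest is unchanged.
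\end{proof}

\subsection{Norm inflation with infinite loss of regularity}
We prove Theorem \ref{t2}(1). Choose $0<\nu<-s$. Unless $\m=\T^d$ with $d\ge2$, we also require $2\nu>\alpha-1$, which the hypothesis allows. Put
\[
\rho=N^\nu,\qquad\Omega=\rho^{-2}\omega .
\]
Then $\psi(t)=\rho v(\rho^2t)$ solves \eqref{eq} exactly when $v$ solves \eqref{eqO}.

Let $\Lambda>0$ and $h,\varphi_N\in\D$. Let $\Phi_N$ be the solution of \eqref{eqO} with data $\varphi_N$, and let $w_N$ solve the linearized equation
\begin{equation}\label{lin}
\begin{gathered}
i\partial_\tau w_N=\Omega(D)w_N+\mu\mathcal L_Nw_N,\qquad w_N(0)=h,\\
\mathcal L_Nw=\HH(\Phi_N,\Phi_N,w)+\HH(w,\Phi_N,\Phi_N)+\HH(\Phi_N,w,\Phi_N).
\end{gathered}
\end{equation}
Write $\ell(f)=\|\hat f\|_{L^1(Q)}$. Note that $\ell(f)\le\|f\|_Y$, and that $\ell(f)\le\|f\|_{\w^{p,q}_\theta}$ for every $\theta$.

\begin{lemma}\label{red}
Suppose that, as $N\to\infty$ along some sequence,
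\begin{enumerate}
\item[(i)] $\Phi_N$ exists on $[0,\Lambda]$ and is bounded in $C([0,\Lambda];Y)$;
\item[(ii)] $\|h\|_X<\eps/2$ and $\|\varphi_N\|_X=O(N^s)$;
\item[(iii)] $\liminf\ell(w_N(\Lambda))>2/\eps$.
\end{enumerate}
Then there are $T<\eps$ and a solution $\psi$ of \eqref{eq} with $\|\psi(0)-\psi_0\|_X<\eps$ and $\ell(\psi(T))>1/\eps$.
\end{lemma}

\begin{proof}
Let $\psi$ and $\tilde\psi$ have data $\psi_0+\rho\varphi_N$ and $\psi_0+\rho\varphi_N+h$. Since $\rho N^s\to0$, both data are within $\eps$ of $\psi_0$ in $X$ for large $N$. By Lemma \ref{stab}, the rescaled solutions $v$ and $\tilde v$ exist on $[0,\Lambda]$ and equal $\Phi_N+O(1/\rho)$ in $Y$. So $z=\rho(\tilde v-v)$ is bounded in $Y$, and
\[
\rho\big(\HH(\tilde v)-\HH(v)\big)=\mathcal L_Nz+O(1/\rho).
\]
Gronwall's inequality gives $z=w_N+O(1/\rho)$ in $C([0,\Lambda];Y)$. At the time $T=\Lambda\rho^{-2}\to0$ we have $\tilde\psi(T)-\psi(T)=z(\Lambda)$. Thus $\ell(\tilde\psi(T)-\psi(T))>2/\eps$ for large $N$, and one of the two solutions has the required property.
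\end{proof}

It remains to construct $h$, $\Lambda$ and $\varphi_N$ satisfying (i)--(iii).

\medskip\noindent\textbf{Case 1: $\m=\T^d$, or $\m=\R^d$ and $\gamma=d$.}
On $\T^d$ let $g=1$. On $\R^d$ let $\hat g\ge0$ be smooth, supported in $|\xi|\le1/8$, and of integral $1$. Let $e=e_2$ if $\m=\T^d$ with $d\ge2$, and $e=e_1$ otherwise. For an integer $M\ge1$, a number $B>0$ and $N\in M\mathbb N$, put
\[
n_\pm=Ne_1\pm Me,\qquad m=2Me,\qquad\varphi_N=(E_{n_+}+E_{n_-})g,\qquad h=BE_mg,
\]
and let $k=\widehat K(m)$.

On $\T^d$, the functions $\Phi_N$ and $w_N$ have spectrum in $M\Z^d$, where $0\le\widehat K\le2^dk$. On $\R^d$ we have $\widehat K=k=1$. So, for all the functions that occur,
\[
\|\HH(f_1,f_2,f_3)\|_{\F L^1}\le2^dk\prod_j\|f_j\|_{\F L^1}.
\]
Take $\Lambda=\delta/k$, where $\delta>0$ is small and depends only on $d$. By contraction, $\Phi_N$ exists on $[0,\Lambda]$, and in $\F L^1$
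\[
\Phi_N=U_\Omega\varphi_N+O(\delta),\qquad w_N=U_\Omega h+O(\delta B).
\]
The constants do not depend on $M$, $N$ or $B$. This gives (i), because $\F L^1\subset Y$ in the present case. Inserting these expansions in \eqref{lin}, we get
\begin{equation}\label{exp}
w_N(\Lambda)=U_\Omega(\Lambda)h-i\mu\int_0^\Lambda U_\Omega(\Lambda-\tau)\mathcal L_N^0U_\Omega(\tau)h\,d\tau+O(\delta^2B)\quad\text{in }\F L^1,
\end{equation}
where $\mathcal L_N^0$ is $\mathcal L_N$ with $U_\Omega(\tau)\varphi_N$ in place of $\Phi_N$.

The first term of \eqref{exp} has no spectrum in $Q$. For large $N$, the only interactions in the second term that reach $Q$ have output frequency $\xi=\xi_0-\xi_++\xi_-$, where $\xi_0\in m+\operatorname{supp}\hat g$ and $\xi_\pm\in n_\pm+\operatorname{supp}\hat g$. All such $\xi$ lie in $Q$. These interactions carry the nonnegative weight
\[
B\,\hat g(\xi_0-m)\,\hat g(\xi_+-n_+)\,\hat g(\xi_--n_-)\big(\widehat K(\xi_--\xi_+)+\widehat K(\xi_0-\xi_+)\big),
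\]
whose last factor is at least $k$. Their phase is
\[
-\rho^{-2}\big[(\Lambda-\tau)\omega(\xi)+\tau\omega(\xi_0)-\tau(\omega(\xi_+)-\omega(\xi_-))\big].
\]
On $\T^d$ with $d\ge2$ we have $\omega(\xi_+)=\omega(\xi_-)$, since $|n_+|=|n_-|$. Otherwise $\omega(\xi_+)-\omega(\xi_-)=O(MN^{\alpha-1})=o(\rho^2)$. In both cases the phase tends to zero uniformly as $N\to\infty$. Integrating over $Q$ and using $\Lambda k=\delta$, we obtain
\[
\liminf_{N\to\infty}\ell(w_N(\Lambda))\ge B\delta-CB\delta^2\ge B\delta/2 .
\]
Choose $B=8/(\delta\eps)$, which gives (iii). Then choose $M$ so large that $\|h\|_X\le CBM^s<\eps/2$. Finally $\|\varphi_N\|_X=O(N^s)$, so (ii) holds.

\medskip\noindent\textbf{Case 2: $\m=\R^d$ and $\gamma<d$.}
For the moment fix any $a,h\in\mathcal S(\R^d)$ and $\Lambda>0$. Put $\varphi_N=E_{Ne_1}a$, so that $\|\varphi_N\|_X=O(N^s)$. Write $\Phi_N=e^{-i\tau\Omega(Ne_1)}E_{Ne_1}v_N$. Then $v_N$ solves \eqref{eqO} with the symbol
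\[
\Omega(Ne_1+\zeta)-\Omega(Ne_1)=O(N^{\alpha-1-2\nu})\to0 .
\]
By Lemma \ref{lim}, $v_N\to b$ in $C([0,\Lambda];Y)$. This gives (i), and also $K*|\Phi_N|^2\to W$ in $\F L^1$, uniformly in $\tau$.

If $f_1$ and $f_2$ have bounded and compactly supported Fourier transforms, then
\[
\|K*(f_1\overline{E_{Ne_1}f_2})\|_{\F L^1}=O(N^{\gamma-d})\to0 .
\]
By Lemma \ref{hls}(a) and density, this norm tends to zero for all $f_1,f_2\in Y$, uniformly on compact sets. Now let $w(\tau)=he^{-i\mu\tau W}$. It follows that the last two terms of $\mathcal L_Nw$ tend to zero, so $\mathcal L_Nw\to Ww$ in $C([0,\Lambda];Y)$. Also $U_\Omega(\tau)\to I$ strongly. Hence $w$ satisfies the Duhamel form of \eqref{lin} up to an error $o(1)$, and Gronwall's inequality yields
\begin{equation}\label{wl}
w_N(\Lambda)\to he^{-i\mu\Lambda W}\quad\text{in }Y .
\end{equation}

We now choose the parameters. Let $a_0$ be a translate of a Gaussian such that $W_0=K*|a_0|^2$ satisfies $\nabla W_0(0)\ne0$. Let $g\in\mathcal S(\R^d)$ satisfy $\ell(g)=4/\eps$. Put
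\[
m=\mu M\nabla W_0(0),\qquad h=E_mg .
\]
Since $s<0$, we can fix $M$ so large that $\|h\|_X<\eps/2$. This gives (ii). For $L>0$ put $a=a_0(\cdot/L)$ and $\Lambda=2\pi ML^{1+\gamma-d}$. Then $W=L^{d-\gamma}W_0(\cdot/L)$, and for every $x$
\[
\mu\Lambda\big(W(x)-W(0)\big)=2\pi\mu ML\big(W_0(x/L)-W_0(0)\big)\to2\pi m\cdot x\quad\text{as }L\to\infty .
\]
By dominated convergence, $e^{i\mu\Lambda W(0)}he^{-i\mu\Lambda W}\to g$ in $L^1$, so the Fourier transforms converge uniformly. Fix $L$ with $\ell(he^{-i\mu\Lambda W})>3/\eps$. Then \eqref{wl} gives (iii). This completes the proof of Theorem \ref{t2}.\qed

\begin{proof}[Proof of Theorem \ref{t1}]
Case (a) is contained in Theorem \ref{t2}(2). Case (c) and the statements for $\alpha\le1$ are contained in Theorem \ref{t2}(1). In case (b) with $1<\alpha\le\gamma$, we have $d\ge2$ and $s_c\ge0$. We then use Theorem \ref{t2}(1) on $\T^d$ and Theorem \ref{t2}(3) on $\R^d$.
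\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s5}
Norm inflation for $s<s_*$ follows from Theorem \ref{t1} when $s_*=0$, and from Theorem \ref{t2}(4) otherwise. It remains to prove well-posedness.

\subsection{Reduction to free solutions}
We say that $X$ has \emph{property} (T) if there is $\delta>0$ such that
\begin{equation}\tag{T}
\int_0^T\|\HH(U(t)f_1,U(t)f_2,U(t)f_3)\|_X\,dt\lesssim T^\delta\prod_{j=1}^3\|f_j\|_X\qquad(0<T\le1,\ f_j\in\D).
\end{equation}

\begin{lemma}\label{fix}
If $q<\infty$ and $X$ has property {\rm(T)}, then \eqref{eq} is locally well-posed in $X$, with a solution map that is Lipschitz on bounded sets. Norm inflation occurs at no point of $X$.
\end{lemma}

\begin{proof}
Let $S_T\subset C([0,T];X)$ consist of the functions
\[
u(t)=U(t)f+\int_0^tU(t-t')F(t')\,dt',\qquad\|u\|_{S_T}=\|f\|_X+\|F\|_{L^1([0,T];X)} .
\]
The trilinear expression in (T) extends to $f_j\in X$ by density. Each $u\in S_T$ is the sum of $U(t)f$ and a superposition of the free solutions $U(t)U(-t')F(t')$, restricted to $t>t'$. So Minkowski's inequality defines $\HH$ on $S_T$ and gives
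\[
\|\HH(u_1,u_2,u_3)\|_{L^1([0,T];X)}\lesssim T^\delta\prod_j\|u_j\|_{S_T}.
\]
Let $\|\psi(0)\|_X\le R$ and let $T^\delta R^2$ be small. The Duhamel map is then a contraction on the ball of radius $2R$ in $S_T$, and its fixed point is Lipschitz in the data. The same estimate on short subintervals gives uniqueness in $S_T$.

A smooth solution belongs to $S_{T'}$ on every interval $[0,T']$ on which it exists. It therefore agrees with the fixed point. In particular, its norm in $X$ is at most $2R$ up to a time that depends only on $R$. This excludes norm inflation.
\end{proof}

By Lemma \ref{hls}(b), property (T) holds with $\delta=1$ when $q\le p_0\le p$ and $s\ge0$; on the torus the condition on $p$ is not needed. This settles case (A), and case (C) with $p=p_0$. From now on $\m=\R^d$ and $\alpha\ne1$.

\subsection{The estimate in Sobolev spaces}
Put
\[
\sigma=\frac{\gamma(2-\alpha)}4,\qquad\lambda=\frac4\gamma,\qquad r=\frac{2d}{d-\gamma},\qquad[u]=\sup_x\,(K*|u|^2)(x)^{1/2}.
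\]
Then $[\,\cdot\,]$ is a translation invariant norm, equal to the $L^\infty$ norm when $\gamma=d$. Let $P_N$, $N=1,2,4,\dots$, be smooth inhomogeneous Littlewood--Paley projections. Call $(\lambda_1,r_1)$ \emph{admissible} if $2<\lambda_1\le\infty$, $2\le r_1\le\infty$ and $2/\lambda_1+d/r_1=d/2$. We use three known estimates.
\begin{itemize}
\item For admissible pairs \cite{COX,KT},
\begin{equation}\label{str}
\|U(t)P_Nf\|_{L^{\lambda_1}((0,1);L^{r_1})}\lesssim N^{(2-\alpha)/\lambda_1}\|P_Nf\|_{L^2}.
\end{equation}
For $N=1$ this is Bernstein's inequality.
\item For $d=1$, $\|U(t)f\|_{L^4(\R;L^\infty)}\lesssim\||D|^{(2-\alpha)/4}f\|_{L^2}$ \cite[Theorem 2.1]{KPV}.
\item For an $A_2$ weight $w$, $\int|u|^2w\lesssim\sum_N\int|P_Nu|^2w$ \cite{Ku}. We apply this to $w=|x-\cdot|^{-\gamma}$ with $\gamma<d$.
\end{itemize}

\begin{lemma}\label{kato}
If $\gamma<2$, then
\[
\big\|[U(t)f]\big\|_{L^\lambda(0,1)}+\|U(t)f\|_{L^\lambda((0,1);L^r)}\lesssim\|f\|_{H^\sigma}.
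\]
If $\gamma=2$ and $s>\sigma$, then $\|[U(t)f]\|_{L^{\lambda_1}(0,1)}\lesssim\|f\|_{H^s}$ for some $\lambda_1>2$.
\end{lemma}

\begin{proof}
If $\gamma=d=1$, use the estimate of \cite{KPV} at high frequencies and Bernstein's inequality at low frequencies.

Let $\gamma<d$, and define $1/r_\pm=1/r\mp\epsilon$ for a small $\epsilon>0$. Splitting the integral at $|x-y|=R$ and using H\"older's inequality, we get
\[
[u]^2\lesssim R^{2d\epsilon}\|u\|_{L^{r_+}}^2+R^{-2d\epsilon}\|u\|_{L^{r_-}}^2 .
\]
Optimizing in $R$ gives
\begin{equation}\label{two}
[u]^2\lesssim\|u\|_{L^{r_+}}\|u\|_{L^{r_-}} .
\end{equation}
If $\gamma<2$, the pair $(\lambda,r)$ is admissible. So are nearby pairs $(\lambda_\pm,r_\pm)$, and $1/\lambda_++1/\lambda_-=2/\lambda$. By \eqref{str}, \eqref{two} and H\"older's inequality in time, the lemma holds for each $P_Nf$. We sum over $N$ using
\[
[u]^2\lesssim\sum_N[P_Nu]^2,\qquad\|u\|_{L^r}^2\lesssim\sum_N\|P_Nu\|_{L^r}^2,
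\]
and Minkowski's inequality, which applies since $\lambda\ge2$.

If $\gamma=2$, take an admissible pair $(\lambda_1,r_1)$ with $\lambda_1$ close to $2$. Bernstein's inequality, combined with \eqref{two} if $d\ge3$, gives $[P_Nu]\lesssim N^{d/r_1-d/r}\|P_Nu\|_{L^{r_1}}$. After \eqref{str}, the total power of $N$ tends to $\sigma$ as $\lambda_1\to2$. For $s>\sigma$ we can therefore sum by the triangle inequality.
\end{proof}

\begin{proposition}\label{sob}
The space $H^s(\R^d)$ has property {\rm(T)} for $s\ge\sigma$ if $\alpha\le2$, $\alpha\ne1$ and $\gamma<2$, or if $\alpha>2$ and $\gamma<4/3$. It has property {\rm(T)} for $s>\sigma$ if $\alpha\le2$, $\alpha\ne1$ and $\gamma=2$.
\end{proposition}

\begin{proof}
\emph{The case $s\ge0$.} For each $j\in\{1,2,3\}$ we have
\begin{equation}\label{l2}
\|\HH(u_1,u_2,u_3)\|_{L^2}\le\|u_j\|_{L^2}\prod_{k\ne j}[u_k].
\end{equation}
For $j=3$ this follows from $\|K*(u_1\bar u_2)\|_{L^\infty}\le[u_1][u_2]$. For $j=1$, pair with $u_4\in L^2$ and apply the Cauchy--Schwarz inequality to
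\[
\iint K(x-y)\,|u_1(y)u_3(x)|\,|u_2(y)u_4(x)|\,dx\,dy .
\]
This gives the bound $\|u_1\|_{L^2}[u_3]\,[u_2]\|u_4\|_{L^2}$. The case $j=2$ is symmetric.

For $s>0$, decompose $\HH(u_1,u_2,u_3)$ according to the largest input frequency $N$. Each piece has spectrum in $|\xi|\lesssim N$. Since $[P_{\le N}u]\lesssim[u]$, \eqref{l2} bounds its $L^2$ norm by $\sum_j\|P_Nu_j\|_{L^2}\prod_{k\ne j}[u_k]$. Summing in $N$, we obtain for all $s\ge0$
\[
\|\HH(u_1,u_2,u_3)\|_{H^s}\lesssim\sum_j\|u_j\|_{H^s}\prod_{k\ne j}[u_k].
\]
Take $u_j=U(t)f_j$. Lemma \ref{kato} and H\"older's inequality in time give (T), since the time exponent in that lemma exceeds $2$.

\emph{The case $\sigma\le s<0$.} Here $\alpha>2$ and $\gamma<4/3$. Let $u_j=U(t)f_j$. Write $K=K_0+K_1$ with $\widehat K_0=\chi\widehat K$, where $\chi\in C_c^\infty$ equals $1$ on $|\xi|\le1$. All derivatives of $K_0*(u_1\bar u_2)$ are bounded by a multiple of $[u_1][u_2]$. Hence
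\[
\|(K_0*(u_1\bar u_2))u_3\|_{H^s}\lesssim[u_1][u_2]\|u_3\|_{H^s},
\]
and this part satisfies (T) by Lemma \ref{kato}. Since $L^2\subset H^s$ and $H^s\subset H^\sigma$, it now suffices to prove that, for some $\lambda_0>1$,
\begin{equation}\label{hi}
\|(K_1*(u_1\bar u_2))u_3\|_{L^{\lambda_0}((0,1);L^2)}\lesssim\prod_j\|f_j\|_{H^\sigma}.
\end{equation}

Suppose that $d\ge2$. Then $\widehat K_1$ is a symbol of order $\gamma-d<0$, so $|K_1(x)|\lesssim|x|^{-\gamma}\langle x\rangle^{-2d}$. Thus $K_1\in L^{2d/(3\gamma)}$, and $2d/(3\gamma)>1$. The inequalities of Young and H\"older give
\[
\|(K_1*(u_1\bar u_2))u_3\|_{L^2}\le\|K_1*(u_1\bar u_2)\|_{L^{2d/\gamma}}\|u_3\|_{L^r}\lesssim\prod_j\|u_j\|_{L^r}.
\]
By Lemma \ref{kato}, \eqref{hi} holds with $\lambda_0=\lambda/3>1$.

Suppose that $d=1$, and put $\sigma_1=(2-\alpha)/4\le\sigma$. The symbol $\widehat K_1$ is bounded and vanishes on $|\xi|\le1$. By strict convexity of $\omega$, the map
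\[
(\xi_1,\xi_2)\mapsto\big(\xi_1-\xi_2,\ \omega(\xi_1)-\omega(\xi_2)\big)
\]
is injective off the diagonal. For $|\xi_1-\xi_2|\ge1$ its Jacobian satisfies
\[
|\omega'(\xi_1)-\omega'(\xi_2)|\gtrsim|\xi_1-\xi_2|\,(|\xi_1|+|\xi_2|)^{\alpha-2}\gtrsim\langle\xi_1\rangle^{-2\sigma_1}\langle\xi_2\rangle^{-2\sigma_1}.
\]
Plancherel's theorem in $(t,x)$ therefore gives
\[
\|K_1*(u_1\bar u_2)\|_{L^2(\R^2)}\lesssim\|f_1\|_{H^{\sigma_1}}\|f_2\|_{H^{\sigma_1}}.
\]
Also $\|u_3\|_{L^4((0,1);L^\infty)}\lesssim\|f_3\|_{H^{\sigma_1}}$, by Lemma \ref{kato} with $\gamma=1$. So \eqref{hi} holds with $\lambda_0=4/3$.
\end{proof}

\subsection{Interpolation}
Property (T) passes from $H^s$ to $\w^{2,1}_s$. To see this, split each $f_j$ into pieces with spectrum in the cubes $n_j+Q$. The output of three pieces has spectrum in a cube of side $3$, where the two norms are comparable. We then sum over $n_1,n_2,n_3$ by the triangle inequality.

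The space $\w^{p,q}_s$ is isometric to $\ell^q_s(\Z^d;L^p(Q))$. After conjugating $f_2$, (T) is a bound for a trilinear map with values in $L^1((0,T);X)$. By multilinear complex interpolation \cite[Chapters 4 and 5]{BL}, the set of triples $(1/p,1/q,s)$ with $p,q\le2$ for which (T) holds is convex. Thus (T) holds in the two families
\[
\w^{p_1,q_1}_0\quad(1\le q_1\le p_0\le p_1\le2),\qquad\qquad\w^{2,q_2}_{s_2}\quad(1\le q_2\le2,\ s_2\ge\sigma),
\]
where $s_2>\sigma$ is required if $\gamma=2$. We interpolate between them, with weight $\theta$ on the second family. Recall that $\kappa$ is an affine function of the reciprocal exponent, with $\kappa(p_0)=0$ and $\kappa(2)=\gamma$.

In case (B), take $\theta=\kappa(q)/\gamma\in(0,1)$, $q_1=p_0$ and $q_2=2$. As $p_1$ runs through $[p_0,2]$, the interpolated exponent $p$ runs through $[q,2]$.

In case (C) with $p>p_0$, take $\theta=\kappa(p)/\gamma\in(0,1)$ and $p_1=p_0$. As $(q_1,q_2)$ moves from $(1,1)$ to $(p_0,2)$, the interpolated exponent $q$ runs through $[1,p]$.

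In both cases $\theta\sigma=s_*$. Taking $s_2=s/\theta$, we obtain (T) in $X$ for all $s\ge s_*$, and for all $s>s_*$ when $\gamma=2$. Lemma \ref{fix} completes the proof of Theorem \ref{t3}.\qed

\end{document}
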